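\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Infinite graphs without four-cycles]{Infinite graphs without four-cycles constructed from ovoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$ on the positive integers, let $\delta(G_n)$ be the minimum degree of the subgraph induced by the first $n$ vertices. We construct a graph with no cycle of length four such that
\[
\delta(G_n)\ge n^{(5-\sqrt{17})/2-o(1)}.
\]
The exponent is $0.4384\ldots$. It exceeds the exponent $\sqrt2-1=0.4142\ldots$ that Cilleruelo obtained from Ruzsa's infinite Sidon set. We also show that the same bound holds for a graph in which every two vertices have exactly one common neighbor.
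\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph whose vertex set is the set $\N$ of positive integers. We write $G_n$ for the subgraph induced by $\{1,\dots,n\}$, and $\delta(G_n)$ for its minimum degree. A graph is \emph{$C_4$-free} if it contains no cycle of length four, that is, if any two distinct vertices have at most one common neighbor. Counting paths of length two in a $C_4$-free graph gives
\[
\delta(G_n)\le (1+o(1))\sqrt n .
\]
For a single value of $n$ this is asymptotically sharp \cite{brown,ers}. The problem is to determine how large $\delta(G_n)$ can be for all large $n$ in one and the same graph.

This is the graph analogue of the problem of Erd\H os on the growth of infinite Sidon sets. The corresponding question for the number of edges of $G_n$ was studied by Peng and Timmons \cite{pt}, who reached the order $n^{3/2}$ with a disjoint union of finite graphs. Such a union is useless for the minimum degree, because every vertex must keep acquiring neighbors. Indeed, Conlon, Fox and Sudakov \cite{cfs} proved that every $C_4$-free graph satisfies
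\[
\liminf_{n\to\infty}\frac{\delta(G_n)}{\sqrt n}=0 .
\]
In the other direction, Ruzsa \cite{ruzsa} found a Sidon set with $x^{\sqrt2-1+o(1)}$ elements up to $x$, and Cilleruelo \cite{cill-graph} adapted the construction to obtain a $C_4$-free graph with
\[
\delta(G_n)\ge n^{\sqrt2-1+o(1)} .
\]
To our knowledge, $\sqrt2-1$ is the largest published exponent in both problems. We show that it is not the right exponent for graphs.

\begin{theorem}\label{main}
There exist a bipartite $C_4$-free graph $G$ on $\N$ and a constant $C$ such that
\[
\delta(G_n)\ge n^{(5-\sqrt{17})/2}\,e^{-C\sqrt{\log n}}
\]
for all sufficiently large $n$.
\end{theorem}

Here $(5-\sqrt{17})/2=0.4384\ldots>7/16$. We do not reach the exponent $1/2$, and whether it can be approached remains open. The proof uses no Sidon sets. It relies on the ovoids of Conway, Kleidman and Wilson \cite{ckw}.

A \emph{friendship graph} is a graph in which any two distinct vertices have exactly one common neighbor. The finite ones consist of triangles sharing a vertex \cite{ers}, but there are many infinite ones \cite{ckrd}. They are related to $C_4$-free graphs as perfect difference sets are related to Sidon sets. Cilleruelo and Nathanson \cite{cn} turned a dilated Sidon set into a perfect difference set by deleting a thin subset and adjoining a very sparse one. The same device works for graphs.

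\begin{theorem}\label{completion}
Let $G$ be a $C_4$-free graph on $\N$ and let $\omega(n)\to\infty$. Then there is a friendship graph $F$ on $\N$ such that
\[
\delta(F_n)\ge\delta(G_n)-\omega(n)
\]
for all sufficiently large $n$.
\end{theorem}

Together, the two theorems give the following.

\begin{theorem}
There is a friendship graph $F$ on $\N$ such that
\[
\delta(F_n)\ge n^{(5-\sqrt{17})/2-o(1)} .
\]
\end{theorem}

All implied constants below are absolute.

\section{Proof of Theorem~\ref{main}}

\subsection{Sketch of the proof}
The construction has three ingredients.
\begin{itemize}
\item The vertices are arranged in \emph{cells}, which are cubes in $\Z^7$. Two cells of side about $Q$ can be joined by a $C_4$-free graph of degree about $Q^3$ that depends on a prime $p$ of size about $Q$. If two vertices have a common neighbor in this graph, then $p$ divides a certain squared distance between them. That number is too small to have two such prime factors, so one cell can take part in about $Q$ of these graphs at each scale $Q$.
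\item The Chinese remainder theorem decides which cells are joined. With about $Q^{1+\mu}$ cells at scale $Q$, this supplies every cell with enough new partners up to scale $Q^{\mu}$.
\item Beyond that scale, the cells that can no longer be supplied in this way are packed into larger cubes, and each cube receives partners of its own. There are enough partners if $\mu^2+6\mu\ge8$.
\end{itemize}
Thus we obtain degree about $Q^4$ with about $Q^{8+\mu}$ vertices. The scales $2^{j^2}$ used below, and the principle of playing a congruence against a bound on size, also occur in the constructions of Sidon sets in \cite{cill-sidon,ruzsa}.

\subsection{The auxiliary graphs $\Gamma(p,h)$}

Let $p$ be an odd prime. Consider on $\F_p^8=\F_p\times\F_p\times\F_p^3\times\F_p^3$ the hyperbolic quadratic form
\[
q(\alpha,\beta,m,e)=\alpha\beta+m\cdot e .
\]
An \emph{ovoid} is a set of $p^3+1$ one-dimensional subspaces on which $q$ vanishes, no two of which are orthogonal. Conway, Kleidman and Wilson \cite{ckw} proved that an ovoid exists for every prime $p$. We need their theorem in the following standard form.

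\begin{lemma}\label{ovoid}
For every odd prime $p$ there is a map $f:\F_p^3\to\F_p^3$ such that
\[
(f(m)-f(m'))\cdot(m-m')\ne0\qquad\text{whenever } m\ne m' .
\]
\end{lemma}

\begin{proof}
By Witt's theorem we may assume that the ovoid contains the span of $(0,1,0,0)$. Its other $p^3$ members are not orthogonal to this vector, so they are spanned by vectors of the form $(1,-m\cdot e,m,e)$. The bilinear form of $q$ takes the value $-(m-m')\cdot(e-e')$ on two such vectors, and this value is nonzero. In particular the $p^3$ vectors $m$ are distinct, and we put $f(m)=e$.
\end{proof}

For a positive integer $H$, let
\[
B(H)=\{0,1,\dots,H-1\}^7 .
\]
We write the points of $\Z^7$ as $(u,z)$ with $u\in\Z^6$ and $z\in\Z$, and we denote the Euclidean norm of $u$ by $|u|$.

\begin{lemma}\label{gadget}
There is a constant $c>0$ with the following property. Let $p\equiv1\pmod4$ be a sufficiently large prime, and let $h$ be an integer with $p^{2/3}\le h\le p$. Then there is a bipartite graph $\Gamma(p,h)$, each side of which is a copy of $B(p)$, such that:
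\begin{enumerate}
\item[(i)] $\Gamma(p,h)$ is $C_4$-free.
\item[(ii)] If distinct vertices $(u,z)$ and $(u',z')$ on the same side have a common neighbor, then $|u-u'|^2$ is a positive multiple of $p$.
\item[(iii)] Every vertex has at least $ch^7/p^4$ neighbors in the subset $B(h)$ of the other side.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta\in\F_p$ with $\theta^2=-1$. For $u=(u_1,u_2)\in\Z^3\times\Z^3$ define the vectors
\[
x(u)=u_1+\theta u_2,\qquad y(u)=u_1-\theta u_2
\]
of $\F_p^3$. The map $u\mapsto(x(u),y(u))$ induces an isomorphism $\Z^6/p\Z^6\to\F_p^6$, and
\begin{equation}\label{norm}
x(u)\cdot y(u)\equiv|u|^2\pmod p .
\end{equation}
Let $f$ be as in Lemma~\ref{ovoid}, and let $\xi,\eta:\{0,\dots,p-1\}^6\to\F_p$ be functions to be chosen later. We join the vertex $(u,z)$ of the first side to the vertex $(v,w)$ of the second side if
\begin{align}
y(u)+y(v)&=x(v)\times x(u),\label{e1}\\
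z+w+\xi(u)+\eta(v)&=f(x(v))\cdot x(u),\label{e2}
\end{align}
where $\times$ is the cross product in $\F_p^3$.

We begin with (ii). Suppose that distinct vertices $(u,z)$ and $(u',z')$ of the first side are joined to $(v,w)$. By \eqref{e1},
\[
y(u-u')=x(v)\times x(u-u'),
\]
so $p$ divides $|u-u'|^2$ by \eqref{norm}. If $x(u-u')=0$, then also $y(u-u')=0$. This gives $u=u'$, and then $z=z'$ by \eqref{e2}, a contradiction. Hence $x(u-u')\ne0$, and in particular $u\ne u'$. The same argument applies to the second side.

To prove (i), suppose that $(u,z),(v,w),(u',z'),(v',w')$ is a four-cycle. We have just seen that $x(u-u')$ and $x(v-v')$ are nonzero. The alternating sums of \eqref{e1} and \eqref{e2} around the cycle give
\[
x(v-v')\times x(u-u')=0,\qquad \bigl(f(x(v))-f(x(v'))\bigr)\cdot x(u-u')=0 .
\]
By the first equation, $x(u-u')$ is a nonzero multiple of $x(v)-x(v')$. The second equation then contradicts Lemma~\ref{ovoid}.

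For (iii), fix a vertex $(v,w)$ of the second side. The solutions $u\in\Z^6$ of \eqref{e1} form a coset of the lattice
\[
\Lambda=\{u\in\Z^6: y(u)=x(v)\times x(u)\},
\]
which has index $p^3$. By \eqref{norm}, every nonzero vector of $\Lambda$ has length at least $\sqrt p$. By Minkowski's second theorem, the product of the six successive minima of $\Lambda$ is $O(p^3)$. So each of them is $O(\sqrt p)$, and the covering radius of $\Lambda$ is $O(\sqrt p)$. Since $h\ge p^{2/3}$, it follows that \eqref{e1} has at least $c_1h^6/p^3$ solutions $u\in\{0,\dots,h-1\}^6$, where $c_1>0$ is a constant.

Now choose all values of $\xi$ and $\eta$ independently and uniformly at random. For each of these solutions $u$, equation \eqref{e2} determines one $z\in\{0,\dots,p-1\}$. Given $\eta$, these values of $z$ are independent and uniformly distributed. Thus the number of neighbors of $(v,w)$ in $B(h)$ is binomial, with mean at least
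\[
c_1h^7/p^4\ge c_1p^{2/3}.
\]
By Chernoff's inequality, it is less than half of its mean with probability at most $\exp(-c_1p^{2/3}/8)$. The same holds for a vertex $(u,z)$ of the first side, by the same argument with the lattice $\{v: y(v)=x(v)\times x(u)\}$. There are only $2p^7$ vertices, so some choice of $\xi$ and $\eta$ satisfies (iii) with $c=c_1/2$.
\end{proof}

\subsection{The skeleton $\K$}

Fix a large integer $j_0$. We define an infinite graph $\K$, whose vertices we call \emph{nodes}. Each node has a \emph{level} $j\ge j_0$, and the nodes of level $j$ are the following:
\begin{itemize}
\item one node $b_j$, which is joined to $b_{j-1}$ if $j>j_0$;
\item for every node $X$ of level $i\le j-5$ with $j-i$ odd, one node $X^{(j)}$, which is joined to $X$ and to $b_{j-1}$.
\end{itemize}
There are no other edges. We call a node \emph{odd} or \emph{even} according to its level, so every edge joins an odd node to an even node. The level of an edge is the larger of the levels of its ends. By induction, there are fewer than $2^j$ nodes of level at most $j$.

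\begin{lemma}\label{skeleton}
The graph $\K$ is $C_4$-free.
\end{lemma}

\begin{proof}
Take a node of largest level $j$ on a four-cycle. It has two neighbors of smaller level, so it is a node $X^{(j)}$, and these neighbors are $X$ and $b_{j-1}$. The fourth node is joined to $b_{j-1}$ and has level at most $j$. Hence it has level $j$ or it is $b_{j-2}$. It is also joined to $X$, whose level is at most $j-5$. But $X^{(j)}$ is the only neighbor of $X$ of level $j$, and $b_{j-2}$ has no neighbor of level less than $j-3$.
\end{proof}

\subsection{Construction of the graph $G$}

Let $\mu=\sqrt{17}-3=1.123\ldots$, so that
\begin{equation}\label{mu}
\mu^2+6\mu=8 .
\end{equation}
For $j\ge j_0$ put
\[
Q_j=2^{j^2},\qquad D_j=Q_j/32^{j},\qquad M_j=Q_j^{\mu},\qquad N_j=\lceil3M_j\rceil D_j .
\]
Since $j_0$ is large, these sequences are increasing, $D_j$ is an integer, and $Q_{j+1}\le M_j$.

\smallskip
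\emph{Cells.} To every even node $Y$ of level $t$ we assign a set $P_Y$ of $D_t$ primes in $(M_t,2M_t]$. By the prime number theorem, we can make all these sets pairwise disjoint. The vertex set of $G$ is a disjoint union of finite sets called \emph{cells}:
\begin{itemize}
\item an odd node $X$ of level $s$ owns the cells $[X,\nu]$, where $0\le\nu<N_s$;
\item an even node $Y$ owns the cells $[\ell,a]$, where $\ell\in P_Y$ and $0\le a<\ell$.
\end{itemize}
Cells and vertices inherit the level of their node. A cell of level $j$ has $Q_j^7$ vertices.

\smallskip
\emph{Sheets and positions.} A \emph{sheet} is either a single cell $[X,\nu]$ or a union
\[
S_\ell=\bigcup_{a=0}^{\ell-1}\,[\ell,a].
\]
We give every vertex a \emph{position} in $\Z^7$, in such a way that the vertices of one sheet have distinct positions. For an integer $a\ge0$ with binary expansion $a=\sum_m\varepsilon_m2^m$, let
\[
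\iota(a)=\Bigl(\sum_{m\ge0}\varepsilon_{7m+k}\,2^m\Bigr)_{k=0,\dots,6}\in\Z^7 .
\]
The positions of a cell $[X,\nu]$ of level $s$ fill the cube $B(Q_s)$. Those of a cell $[\ell,a]$ of level $t$ fill the cube $Q_t\,\iota(a)+B(Q_t)$.

If $r$ is a power of $2$ and $g\ge0$ is an integer, then $\iota$ maps the integers of $[gr^7,(g+1)r^7)$ bijectively onto a translate of $B(r)$. Let $S_\ell$ have level $t$, let $j>t$, and take $r=Q_j/Q_t$. A \emph{$j$-block} of $S_\ell$ is the union of the cells $[\ell,a]$ with a given value of $\lfloor a/r^7\rfloor$. Thus $S_\ell$ is divided into $\lceil \ell Q_t^7/Q_j^7\rceil$ such blocks, and the positions of each of them lie in a translate of $B(Q_j)$.

\smallskip
\emph{Links.} Let $XY$ be an edge of $\K$, where $X$ has odd level $s$ and $Y$ has even level $t$. We attach to this edge certain pairs of sets of vertices, called \emph{links}. They have level $\max(s,t)$.

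\begin{description}
\item[First kind, $Q_s\le M_t$] This includes every edge with $t\ge s-1$. Put
\[
L_{XY}=\begin{cases} N_s&\text{if } t\ge s-1,\\ \lceil 2M_t\rceil D_s&\text{if } t\le s-5,\end{cases}
\]
so that $L_{XY}\le N_s$. Let $\sigma_{XY}$ be an integer, which is specified after Lemma~\ref{room}. For $0\le\nu<L_{XY}$ and $\ell\in P_Y$, we link $[X,\nu]$ with the cell $[\ell,a]$ for which
\[
a\equiv\nu+\sigma_{XY}\pmod\ell .
\]
\item[Second kind, $Q_s>M_t$] Here $X=Y^{(s)}$. Let $U_0,\dots,U_{k-1}$ be all the $s$-blocks of the sheets owned by $Y$. We link $U_g$ with each of the cells $[X,\nu]$ for which $gD_s\le\nu<(g+1)D_s$.
\end{description}

The next lemma shows that there is enough room. In particular, by (ii), the cells $[X,\nu]$ named in the second case exist.

\begin{lemma}\label{room}
The following bounds hold.
\begin{enumerate}
\item[(i)] If $Y$ has even level $t$, then the sum of $L_{XY}$ over all edges of the first kind at $Y$ is at most $M_t^2$.
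\item[(ii)] For an edge of the second kind, $k\le3M_s$.
\item[(iii)] A link of level $j$ shares a vertex with at most $2Q_j/2^j$ links of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are fewer than $2^{t+1}$ edges at $Y$ with $s\le t+1$, and each has
\[
L_{XY}\le N_{t+1}\le M_tQ_t2^{O(t)} .
\]
Since $M_t/Q_t=2^{(\mu-1)t^2}$, they contribute at most $M_t^2/2$. For each larger $s$ there is at most one edge. If it is of the first kind, then
\[
L_{XY}\le 3M_tQ_s/32^s\le3M_t^2/32^s .
\]
So these edges also contribute at most $M_t^2/2$.

(ii) We have $Q_t<Q_s^{1/\mu}$, and $(\mu+8)/\mu-7=\mu$ by \eqref{mu}. Therefore
\[
k\le D_t\Bigl(\frac{2M_tQ_t^7}{Q_s^7}+1\Bigr)\le\frac{2Q_t^{\mu+8}}{Q_s^7}+Q_t\le 2M_s+Q_t\le3M_s .
\]

(iii) Consider the links of one edge $XY$ of level $j$. If the edge is of the second kind, then each cell takes part in at most $D_j$ of them. If it is of the first kind, then a cell $[X,\nu]$ takes part in at most $D_t\le D_j$ of them, and a cell $[\ell,a]$ in at most
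\[
\frac{L_{XY}}{M_t}+1\le\frac{4M_j}{M_{j-1}}D_j+1\le 8^jD_j ,
\]
because $M_j/M_{j-1}=2^{\mu(2j-1)}$ and $2\mu<3$. A node lies on fewer than $2^j$ edges of level $j$. So each cell takes part in at most $16^jD_j=Q_j/2^j$ links of level $j$.

This proves (iii) for a link between two cells. If one member of the link is a block $U_g$ owned by $Y$, then $Y$ lies on only one edge of level $j$. Hence exactly $D_j$ links of level $j$ meet $U_g$, and (iii) holds again.
\end{proof}

By Lemma~\ref{room}(i), we can choose the integers $\sigma_{XY}$ so that, for each even node $Y$ of level $t$,
\begin{equation}\label{shifts}
\text{the intervals }[\sigma_{XY},\,\sigma_{XY}+L_{XY})\text{ are disjoint subsets of }[0,M_t^2).
\end{equation}

The interval $(3Q_j,6Q_j]$ contains $\gg Q_j/j^2$ primes $p\equiv1\pmod4$, and these intervals are disjoint for different $j$. By Lemma~\ref{room}(iii), we can greedily assign one of these primes to each link of level $j$, in such a way that
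\begin{equation}\label{primes}
\text{distinct links that share a vertex have distinct primes.}
\end{equation}

\smallskip
\emph{Edges.} Consider a link of level $j$ with members $U,V$ and prime $p$. Translate the positions of $U$ into $B(Q_j)\subseteq B(p)$, and do the same for $V$. A member that is a cell of level $i$ is translated onto $B(Q_i)$. This identifies $U$ and $V$ with subsets of the two sides of $\Gamma(p,Q_{j-1})$. That graph exists because $p^{2/3}\le Q_{j-1}\le p$. We place the induced edges between $U$ and $V$. The edges of $G$ are those obtained in this way from all the links.

Every edge of $G$ joins a vertex of odd level to one of even level, so $G$ is bipartite. We also record a consequence of the definition of the links:
\begin{equation}\label{onelink}
\text{at most one link joins a given cell $[X,\nu]$ to a subset of a given sheet $S_\ell$.}
\end{equation}
In particular, each edge of $G$ comes from exactly one link.

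\subsection{$G$ is $C_4$-free}

We treat separately two vertices of the same sheet and two vertices of different sheets.

\begin{lemma}\label{same}
Two distinct vertices of the same sheet have at most one common neighbor.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the vertices, and let $(u,z)$ and $(u',z')$ be their positions. If $y$ is a common neighbor, then the edges $vy$ and $v'y$ come from the same link, by \eqref{onelink}. Suppose that there are two common neighbors. The two corresponding links are distinct, by Lemma~\ref{gadget}(i). Both contain $v$, so their primes $p$ and $p'$ are distinct, by \eqref{primes}.

Translation does not change $u-u'$. Hence $|u-u'|^2$ is a positive multiple of $pp'$, by Lemma~\ref{gadget}(ii). Let $j$ be the smaller of the levels of the two links. The positions of $v$ and $v'$ lie in one translate of $B(Q_j)$, and both primes exceed $3Q_j$. So
\[
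|u-u'|^2<6Q_j^2<pp',
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{different}
If two vertices lie in different sheets owned by the same node, then all their common neighbors lie in one sheet.
\end{lemma}

\begin{proof}
Suppose first that the node $X$ has odd level $s$, and that the vertices lie in $[X,\nu]$ and $[X,\nu']$, with $\nu\ne\nu'$. Take a common neighbor. It lies in a sheet $S_\ell$, owned by a node $Y$ of some level $t$. If $XY$ is of the first kind, then $\ell$ divides $\nu-\nu'$, and
\begin{equation}\label{first}
Q_s\le M_t<\ell\le|\nu-\nu'|<L_{XY}\le M_t^2<\ell^2 .
\end{equation}
If $XY$ is of the second kind, then the common neighbor lies in the block $U_g$ with
\begin{equation}\label{second}
g=\lfloor\nu/D_s\rfloor=\lfloor\nu'/D_s\rfloor ,
\end{equation}
and so $|\nu-\nu'|<D_s<Q_s$. Thus the size of $|\nu-\nu'|$ determines which case occurs. In the first case, \eqref{first} determines $\ell$, since a positive integer has at most one prime factor larger than its square root. In the second case, $X=Y^{(s)}$ determines $Y$, and \eqref{second} determines the block.

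Now suppose that the node $Y$ has even level $t$, and that the vertices lie in $[\ell,a]$ and $[\ell',a']$, with $\ell\ne\ell'$. Take a common neighbor, lying in a cell $[X,\nu]$. An edge of the second kind links this cell with at most one block, so $XY$ is of the first kind. The integer $m=\nu+\sigma_{XY}$ satisfies
\[
m\equiv a\pmod\ell,\qquad m\equiv a'\pmod{\ell'},\qquad 0\le m<M_t^2<\ell\ell' .
\]
These conditions determine $m$. By \eqref{shifts}, $m$ determines $X$ and $\nu$.
\end{proof}

\begin{lemma}
The graph $G$ is $C_4$-free.
\end{lemma}

\begin{proof}
The nodes that own the vertices of a four-cycle form a closed walk of length four in $\K$. Consecutive nodes of the walk are distinct, so two opposite ones coincide, by Lemma~\ref{skeleton}. Let $v$ and $v'$ be the corresponding vertices, and let $y$ and $y'$ be the other two. By Lemma~\ref{same}, $v$ and $v'$ lie in different sheets. By Lemma~\ref{different}, $y$ and $y'$ lie in the same sheet. They have the two common neighbors $v$ and $v'$, contrary to Lemma~\ref{same}.
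\end{proof}

\subsection{The minimum degree $\delta(G_n)$}

\begin{lemma}\label{degree}
Let $v$ be a vertex of level $i$.
\begin{enumerate}
\item[(i)] If $i>j_0$, then $v$ has at least $Q_i^4\,2^{-O(i)}$ neighbors of level $i-1$.
\item[(ii)] If $j\ge i+5$ and $j-i$ is odd, then $v$ has at least $Q_j^4\,2^{-O(j)}$ neighbors of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a link of level $j$, a member that is a cell of level $j$ or $j-1$ is identified with a set containing $B(Q_{j-1})$. By Lemma~\ref{gadget}(iii), every vertex of the other member has at least
\[
\frac{cQ_{j-1}^7}{(6Q_j)^4}\ge Q_j^3\,2^{-O(j)}
\]
neighbors in that cell. Different links give different edges, so it remains to count the links that contain $v$. Let $W$ be the node that owns $v$.

(i) We use the edge of $\K$ between $W$ and $b_{i-1}$. It is of the first kind, with $L_{XY}=N_s$. If $i$ is odd, then $v$ lies in $D_{i-1}$ of its links. If $i$ is even, then $v$ lies in at least $\lfloor N_{i-1}/(2M_i)\rfloor$ of them. Both numbers are at least $Q_i2^{-O(i)}$.

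(ii) We use the edge between $W$ and $W^{(j)}$. If $i$ is odd, then this edge is of the first kind, with $L_{XY}=N_i$, and $v$ lies in $D_j$ of its links. If $i$ is even and the edge is of the first kind, then $v$ lies in at least $\lfloor L_{XY}/(2M_i)\rfloor\ge D_j$ of its links. If the edge is of the second kind, then $v$ lies in exactly $D_j$ of them. Since $D_j=Q_j/32^j$, the lemma follows.
\end{proof}

We now number the vertices of $G$ by the positive integers, in order of increasing level. Let $n$ be large, and let $J\ge j_0+7$ be the level of the vertex $n$. Then $G_n$ contains every vertex of level less than $J$.

Let $v$ be a vertex of $G_n$, of level $i$. If $i\ge J-6$, we apply Lemma~\ref{degree}(i). If $i\le J-7$, we apply Lemma~\ref{degree}(ii) with the $j\in\{J-2,J-1\}$ for which $j-i$ is odd. Since $Q_{J-6}\ge Q_J2^{-12J}$, we obtain
\[
\delta(G_n)\ge Q_J^4\,2^{-O(J)} .
\]
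There are fewer than $2^J$ nodes of level at most $J$, and each of them owns at most $4M_JD_J$ cells. Hence
\[
Q_{J-1}^7\le n\le 2^J\cdot4M_JD_J\cdot Q_J^7\le Q_J^{8+\mu}.
\]
It follows that $J=O(\sqrt{\log n})$ and
\[
\delta(G_n)\ge n^{4/(8+\mu)}e^{-O(\sqrt{\log n})} .
\]
Finally,
\[
\frac4{8+\mu}=\frac4{5+\sqrt{17}}=\frac{5-\sqrt{17}}2 ,
\]
and Theorem~\ref{main} is proved.

\section{Proof of Theorem~\ref{completion}}

\begin{lemma}\label{repair}
Let $H$ be a $C_4$-free graph on $\N$. Let $a<b\le m<w$, and suppose that $a$ and $b$ have no common neighbor. Then there is a $C_4$-free graph $H'$ on $\N$ such that:
\begin{enumerate}
\item[(i)] $w$ is a common neighbor of $a$ and $b$ in $H'$.
\item[(ii)] $H'_m=H_m$.
\item[(iii)] In passing from $H$ to $H'$, the vertex $w$ loses at most $m$ edges, and every other vertex loses at most four.
\end{enumerate}
\end{lemma}

\begin{proof}
First delete all edges between $w$ and $\{1,\dots,m\}$, and let $N(\cdot)$ denote neighborhoods in the resulting graph. Next delete every edge with one end in $N(w)$ and the other in $N(a)\cup N(b)$. Finally add the edges $wa$ and $wb$. Then (i) holds. So does (ii), because $w$ and all elements of $N(w)$ exceed $m$.

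A four-cycle in $H'$ must use a new edge. It cannot use both, since $a$ and $b$ have no common neighbor in $H$. If it uses only $wa$, then the edge opposite to $wa$ joins $N(w)$ to $N(a)$, and all such edges were deleted. The same applies to $wb$. So $H'$ is $C_4$-free.

The vertex $w$ does not belong to $N(w)\cup N(a)\cup N(b)$, so it is affected only by the first deletion. A vertex $v\ne w$ loses at most one edge in the first deletion, and it has at most one neighbor in $N(w)$. If $v\in N(w)$, then $v\ne a,b$, so $v$ has at most one neighbor in each of $N(a)$ and $N(b)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
We may assume that $\omega$ is nonnegative and nondecreasing. List all pairs of positive integers as $a_k<b_k$, for $k\ge1$. Starting from $G^0=G$, we define $C_4$-free graphs $G^k$, integers $n_1<n_2<\cdots$, and vertices $w_k$.

At step $k$, choose $n_k$ so large that
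\[
n_k\ge\max(b_k,w_1,\dots,w_{k-1})\qquad\text{and}\qquad\omega(n_k)\ge8k .
\]
If $a_k$ and $b_k$ have a common neighbor in $G^{k-1}$, call it $w_k$ and put $G^k=G^{k-1}$. Otherwise choose $w_k>n_k$ with $\omega(w_k)\ge2n_k$, and obtain $G^k$ from $G^{k-1}$ by Lemma~\ref{repair}, with $(a,b,m,w)=(a_k,b_k,n_k,w_k)$. In that case we call the step \emph{active}.

The subgraph on $\{1,\dots,n_k\}$ is not changed at step $k$ or later. Hence the graphs $G^k$ converge to a $C_4$-free graph $F$. The vertices $a_k,b_k,w_k$ are at most $n_{k+1}$, so $w_k$ is still a common neighbor of $a_k$ and $b_k$ in $F$. Thus $F$ is a friendship graph.

Let $n>n_1$, and let $k$ be the largest index with $n_k<n$. Only the first $k$ steps affect $F_n$. A vertex $v\le n$ is equal to $w_i$ for at most one active step $i$, and at that step it loses at most $n_i\le\omega(v)/2\le\omega(n)/2$ edges. At the other steps up to $k$ it loses at most $4k\le\omega(n_k)/2\le\omega(n)/2$ edges in all. Therefore $\delta(F_n)\ge\delta(G_n)-\omega(n)$.
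\end{proof}

\section{Remarks and Open problems}

\subsection{The optimal exponent}
Let $\gamma$ be the supremum of the numbers $\alpha$ for which some $C_4$-free graph on $\N$ satisfies $\delta(G_n)\ge n^\alpha$ for all large $n$. By Theorem~\ref{completion}, restricting to friendship graphs does not change $\gamma$. We have shown that
\[
\frac{5-\sqrt{17}}2\le\gamma\le\frac12 .
\]

\begin{problem}
Is $\gamma=1/2$?
\end{problem}

\subsection{Other dimensions}
The essential feature of $\Gamma(p,h)$ is that the neighborhoods on both sides are totally singular for a quadratic form that lifts to a positive definite form over $\Z$. We obtained this from the cross product, which ties the construction to dimension three. A natural next step is to look for such graphs in higher dimensions.

\begin{problem}
Let $d>3$. For large primes $p$, is there a $C_4$-free bipartite graph with $\gg_d p^{3d+1}$ edges, both sides of which are copies of $\F_p^d\times\F_p^d\times\F_p$, such that
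\[
(x,y)\ne(x',y')\qquad\text{and}\qquad (x-x')\cdot(y-y')=0
\]
whenever distinct vertices $(x,y,z)$ and $(x',y',z')$ have a common neighbor?
\end{problem}

\subsection{Sidon sets}
Our graph is not defined by translates of a single set of integers, and the proof uses the freedom to treat each pair of cells separately. Consequently Theorem~\ref{main} gives no new bound for infinite Sidon sets, and the question whether Ruzsa's exponent can be improved there remains open.

\end{document}
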